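# Symmetric ordering and deformed Yangian chains for all rational $r$-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson bracket in variables of height at most one is quantized by writing its defining relations in symmetric order. This gives an explicit twist of the Yangian $Y(\mathfrak g)$ for every simple Lie algebra $\mathfrak g$ and every rational solution of the classical Yang–Baxter equation. Up to a gauge transformation, the twist can be chosen as an exponential of Cartan elements times a series that terminates in all finite-dimensional modules. The deformation parameter may therefore take any complex value, and every rational solution yields quantum $R$-matrices.

## 1. Introduction

Yang's $r$-matrix is only one of many rational solutions

$$r(u,v)=\frac{\Omega}{u-v}+t(u,v),\qquad t\in\Lambda^2\mathfrak g[u],\tag{1}$$

of the classical Yang–Baxter (YB) equation. Here $\mathfrak g$ is a complex simple Lie algebra and $\Omega$ is its Casimir tensor. Stolin described these solutions in terms of orders in the loop algebra [S1, S2]. Which of them are limits of actual quantum $R$-matrices, and how can one compute those matrices?

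For constant $t$, Drinfeld's twist [D1] serves as a twist of the Yangian [SK]. Khoroshkin, Stolin and Tolstoy [KST] treated the non-constant solution for $sl_2$, where the twist is a power function of noncommuting arguments. Two non-constant solutions for $sl_3$ were quantized in [KPSST]. For certain $sl_n$ solutions, $R$-matrices are known in the vector representation [He, LOZ]. In general, Halbout [H] proved that a twist exists as a formal power series, using the Etingof–Kazhdan functor and a formality morphism (see also [EH]). We know of no general associator-free formula, and of no general convergence result.

We supply both, for all $\mathfrak g$ and all solutions (1). Theorem 1 computes the twist by reordering monomials in an algebra with explicit relations, and the $sl_2$ twist of [KST] is a special case. Theorem 2 shows that the twist can be made entire in the deformation parameter on all finite-dimensional modules. Its proof uses an associator, but only to select the ordering.

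Several ideas are borrowed. Reading a twist off an equivariant star product is Drinfeld's method [D1], and our Poisson space comes from [D4]. Symmetrized relations were studied by Penkava and Vanhaecke [PV], who found that in general they are consistent only to third order. The new observation is that for rational solutions a grading removes all higher obstructions. For constant $r$-matrices, termination of twists and their toral and unipotent parts appear in [EG, G].

## 2. Symmetric ordering over variables of height at most one

We use the following standard fact. In the cobar complex of the symmetric coalgebra $S(E)$, every cocycle has the form

$$c=dB+\operatorname{Alt}c,\qquad \operatorname{Alt}c\in\Lambda^\bullet E.\tag{2}$$

Here $B$ can be taken linear and $GL(E)$-equivariant in $c$, and normalized if $c$ is. This applies to enveloping algebras and, after extension of scalars, to Hochschild cochains given by polydifferential operators.

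Let $\mathcal O=\mathbb C[[y_1,\dots,y_N]]$. Assign *heights* $|y_i|\in[0,1]$, $|\partial_i|=-|y_i|$ and $|\hbar|=1$. A series or operator has height $\le w$ if all its monomials do. Suppose that $\mathcal O$ carries a Poisson bracket of height $\le-1$.

Put $\mathcal T=\mathbb C\langle\langle y_1,\dots,y_N\rangle\rangle[[\hbar]]$, with the $(y,\hbar)$-adic topology. Let $\theta$ be the substitution $\hbar\mapsto-\hbar$ on $\mathcal O[[\hbar]]$. On $\mathcal T$ let it also reverse words. Call $f$ even or odd if $\theta f=\pm f$. Since heights of monomials are nonnegative, we have in $\mathcal O[[\hbar]]$:

$$\begin{array}{l}\text{an even element of height }\le1\text{ that vanishes mod }\hbar\text{ is zero;}\\ \text{an odd element of height }\le2\text{ that vanishes mod }\hbar^2\text{ is zero.}\end{array}\tag{3}$$

Let $\operatorname{Sym}:\mathcal O[[\hbar]]\to\mathcal T$ replace each monomial by the average of its orderings. Define $\mathcal G$ as the quotient of $\mathcal T$ by the closed ideal generated by

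$$\rho_{ij}=y_iy_j-y_jy_i-\hbar\operatorname{Sym}\{y_i,y_j\}.\tag{4}$$

Call an associative product $f*g=fg+\frac\hbar2\{f,g\}+\sum_{n\ge2}\hbar^nB_n(f,g)$ with unit $1$ *admissible* if each $B_n$ is bidifferential of height $\le-n$ and $B_n(g,f)=(-1)^nB_n(f,g)$.

**Proposition 1.** *Admissible products exist. For each of them, $y_i\mapsto y_i$ defines an isomorphism $\mathcal G\to(\mathcal O[[\hbar]],*)$. In particular, $\operatorname{Sym}:\mathcal O[[\hbar]]\to\mathcal G$ is bijective.*

*Proof.* Suppose that $B_2,\dots,B_{n-1}$ give associativity modulo $\hbar^n$. The coefficient $c$ of $\hbar^n$ in $(f*g)*h-f*(g*h)$ is a Hochschild cocycle of height $\le-n$. It satisfies $c(h,g,f)=-(-1)^nc(f,g,h)$.

Thus $\operatorname{Alt}c=0$ for odd $n$. For $n=2$ the same holds by the Jacobi identity. For $n\ge4$ it holds because a trivector field has no monomials of height below $-3$. By (2), we can cancel $c$ with some $B_n$ of height $\le-n$. The operator $(-1)^nB_n(g,f)$ also cancels $c$, so we take the average.

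For any admissible product, $y_i\mapsto y_i$ extends to a continuous homomorphism $\psi:\mathcal T\to(\mathcal O[[\hbar]],*)$. It commutes with $\theta$ and does not raise heights. The element $\psi(\rho_{ij})$ is odd, has height $\le2$ and vanishes modulo $\hbar^2$. By (3) it is zero, so $\psi$ factors through $\mathcal G$.

The map $\operatorname{Sym}$ is onto $\mathcal G$, because $\mathcal G$ is complete and $\mathcal G/\hbar\mathcal G=\mathcal O$. The composition $\psi\circ\operatorname{Sym}$ is the identity modulo $\hbar$, hence bijective. Both assertions follow. $\square$

## 3. Twisting cocycles

Fix a Cartan subalgebra $\mathfrak h$. On $\mathfrak g((u^{-1}))$ let $\langle\,,\rangle$ be the coefficient of $u^{-1}$ in the invariant form. Each $\gamma\in\mathfrak h$ defines a grading:

$$\deg_\gamma(zu^k)=\nu-k\qquad\text{if }[\gamma,z]=\nu z.$$

The form pairs degrees $j$ and $1-j$. We call $k$ the loop degree.

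We recall Stolin's theorem [S1, S2]. Solutions (1) correspond to Lagrangian subalgebras $W$ that are complementary to $\mathfrak g[u]$ and contain $u^{-k}\mathfrak g[[u^{-1}]]$ for some $k$. The solution is the canonical element of $W\otimes\mathfrak g[u]$. After a gauge transformation from $\operatorname{Aut}_{\mathbb C[u]}\mathfrak g[u]$, the subalgebra $W$ lies in $\deg_\varpi\ge0$ for some $\varpi\in\mathfrak h$ on which all roots take rational values in $[-1,1]$. We call such a solution *reduced*, and write $\deg=\deg_\varpi$.

Let $\mathfrak g^\nu$ be the eigenspaces of $\operatorname{ad}\varpi$, and let $\mathfrak p=\bigoplus_{\nu\ge0}\mathfrak g^\nu$. Let $\mathfrak d=\bigoplus_{0\le j\le1}\mathfrak d_j$ be the part of the loop algebra of degree $\ge0$, modulo the part of degree $>1$. It is the sum of two Lagrangian subalgebras:

$$\mathfrak a=\mathfrak p\oplus u\mathfrak g^1,\qquad \mathfrak a^*=\text{the image of }u^{-1}\mathfrak g[[u^{-1}]].$$

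Choose dual bases $a_\alpha,a^\alpha$, homogeneous for $\mathfrak h$ and for the loop degree. Put

$$\mathbf r=\sum a^\alpha\otimes a_\alpha,\qquad\omega=\mathbf r+\mathbf r^{21},\qquad\mathbf r'=\mathbf r-\tfrac12\omega.$$

The tensor $\omega$ is invariant, and $\mathrm{CYB}(\mathbf r')=\frac14[\omega_{12},\omega_{23}]$. A solution is reduced exactly when $t=\sum t^\alpha\otimes a_\alpha\in\Lambda^2\mathfrak a$. The image of $W$ in $\mathfrak d$, again denoted by $W$, is spanned by the $a^\alpha+t^\alpha$.

The tensor $\mathbf r$ is obtained from $\Omega/(u-v)$ by dropping the terms whose first leg has degree $>1$. Hence the cobracket $\delta(a)=[a\otimes1+1\otimes a,\mathbf r]$ on $\mathfrak a$ is the usual one:

$$\delta(\mathfrak p)=0,\qquad\delta(uz)=[z\otimes1,\Omega]\in\Lambda^2\mathfrak p\quad(z\in\mathfrak g^1).$$

The Yangian $Y$ [D2] is a Hopf algebra, free over $\mathbb C[\hbar]$, with $Y/\hbar Y=U(\mathfrak g[u])$. It is generated by $\mathfrak g$ and by lifts $J(z)$ of $uz$, and

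$$[x,J(z)]=J([x,z]),\qquad\Delta J(z)=J(z)\otimes1+1\otimes J(z)+\tfrac\hbar2[z\otimes1,\Omega].$$

Among its relations is

$$[J(x),J([x',x''])]+\text{cyclic}=\hbar^2C(x,x',x''),$$

where $C$ is an equivariant map into the elements of $U(\mathfrak g)$ of order at most three. The gradings $\deg_\gamma$ extend to $Y$, with $\deg_\gamma\hbar=-1$.

Let $H\subset Y$ be the $\mathbb C[\hbar]$-subalgebra generated by $\mathfrak p$ and $J(\mathfrak g^1)$. Taking $(x,x',x'')=(z,\varpi,z')$ with $z,z'\in\mathfrak g^1$ gives

$$[J(z),J(z')]=\tfrac{\hbar^2}2C(z,\varpi,z').$$

Each monomial in $C(z,\varpi,z')$ has degree $2$ and at most three factors, each of degree $\le1$. So all its factors lie in $\mathfrak p$. Ordered monomials therefore span $H$, and they are independent modulo $\hbar$. Thus $H$ is a subbialgebra with $H/\hbar H=U(\mathfrak a)$. It is presented by this relation and the commutation relations with $\mathfrak p$. A hat will denote $\hbar$-adic completion.

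We say that $\mathcal F=1+\hbar\mathcal F_1+\dots\in\widehat{Y\otimes Y}$ is a *twist quantizing* (1) if it is counital and

$$\mathcal F_{12}(\Delta\otimes\mathrm{id})\mathcal F=\mathcal F_{23}(\mathrm{id}\otimes\Delta)\mathcal F,\qquad\mathcal F_1^{21}-\mathcal F_1\equiv t\pmod\hbar.\tag{5}$$

We now attach an algebra $\mathcal G$ to a reduced solution. Choose elements $b_i\in\mathfrak d$, homogeneous for $\mathfrak h$ and for the loop degree, whose span $\mathfrak m$ satisfies

$$\mathfrak d_{\ge j}=(\mathfrak m\cap\mathfrak d_{\ge j})\oplus(W\cap\mathfrak d_{\ge j})\qquad\text{for all }j.$$

The projection $\pi:\mathfrak d\to\mathfrak m$ along $W$ then preserves each $\mathfrak d_{\ge j}$.

Let $\mathcal O=(U(\mathfrak d)/WU(\mathfrak d))^*$, the algebra of functions on the formal homogeneous space of $\mathfrak d$ with stabilizer $W$. Use exponential coordinates $y=\sum y_ib_i$, with heights $|y_i|=\deg b_i$. An element $a\in\mathfrak d$ acts by the vector field

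$$v_a(y)=\Big(\pi\circ\frac{e^{\operatorname{ad}y}-1}{\operatorname{ad}y}\Big|_{\mathfrak m}\Big)^{-1}\pi\big(e^{\operatorname{ad}y}a\big).\tag{6}$$

For $a\in\mathfrak d_j$, a monomial of height $k$ occurs in (6) with a coefficient in $\mathfrak d_{\ge j+k}$. So $v_a$ has height $\le-j$.

Write $\mathsf m$ for multiplication in $\mathcal O$. The operator $\mathsf m\,\omega$ is $\mathfrak d$-invariant. It vanishes at the origin because $W$ is Lagrangian, and therefore vanishes identically. Consequently

$$\{f,g\}=\mathsf m\,\mathbf r(f\otimes g)=\sum_\alpha v_{a^\alpha}(f)\,v_{a_\alpha}(g)$$

is skew. Its Jacobiator is a multiple of $\mathsf m[\omega_{12},\omega_{23}]=0$. This Poisson bracket has height $\le-1$, and

$$v_a\{f,g\}=\{v_af,g\}+\{f,v_ag\}+\mathsf m\,\delta(a)(f\otimes g),\qquad a\in\mathfrak a.\tag{7}$$

Let $\mathcal G$ be its algebra (4). For $p\in\mathfrak p$ and $z\in\mathfrak g^1$ set

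$$p\cdot y_i=\operatorname{Sym}(v_py_i),\qquad J(z)\cdot y_i=\operatorname{Sym}(v_{uz}y_i).\tag{8}$$

An *ordering* is a continuous $\mathbb C[[\hbar]]$-linear map $\ell:\mathcal G\to\mathbb C[[\hbar]]$ with $\ell(1)=1$ that reduces modulo $\hbar$ to evaluation at $y=0$. The symmetric ordering is $\ell(\operatorname{Sym}f)=f(0)$.

**Theorem 1.** *Let (1) be reduced. Formulas (8) make $\mathcal G$ an $H$-module algebra. For each ordering $\ell$ there is a unique $\mathcal F\in\widehat{H\otimes H}$ with*

$$\ell(fg)=(\ell\otimes\ell)\big(\mathcal F\cdot(f\otimes g)\big),\qquad f,g\in\mathcal G.\tag{9}$$

*It is a twist quantizing (1). Different orderings give equivalent twists.*

*Proof.* Let $\tilde H$ be the free $\mathbb C[\hbar]$-algebra on $\mathfrak p\oplus J(\mathfrak g^1)$, with the same coproduct formulas. The rules (8) make $\mathcal T$ a module algebra over $\tilde H$. The generators act continuously and do not raise heights. They commute with $\theta$, because $[z\otimes1,\Omega]$ is skew.

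For a generator $X$, the element $\psi(X\rho_{ij})$ is odd of height $\le2$. Its coefficient at $\hbar$ vanishes by (7), so it is zero by (3). Hence $\tilde H$ acts on $\mathcal G$. Modulo $\hbar$, this is the action (6).

Let $I$ be the kernel of $\tilde H\to H$. The defining relations of $H$ are even in $\hbar$, have degree $\ge0$, and act by zero modulo $\hbar$. If $\rho$ is one of them and $X$ is a word in the generators, then $\rho Xy_i$ is even, has height $\le1$ and vanishes modulo $\hbar$. By (3), $I$ kills all the $y_i$. Since $\Delta I\subset I\otimes\tilde H+\tilde H\otimes I$, it kills their products too. So $H$ acts on $\mathcal G$.

By the Poincaré–Birkhoff–Witt theorem, $U(\mathfrak d)=WU(\mathfrak d)\oplus U(\mathfrak a)$. Let $\operatorname{pr}$ be the projection onto $U(\mathfrak a)$. By Proposition 1, the continuous $k$-linear forms on $\mathcal G$ are the power series in $\hbar$ with coefficients in $(U(\mathfrak d)/WU(\mathfrak d))^{\otimes k}$. The map $X\mapsto\ell^{\otimes k}\circ X$ from $\widehat{H^{\otimes k}}$ to these forms is bijective modulo $\hbar$, hence bijective. For $k=2$ this gives existence and uniqueness of $\mathcal F$.

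Applying (9) twice, we get

$$\ell((fg)h)=\ell^{\otimes3}\big(\mathcal F_{12}\,(\Delta\otimes\mathrm{id})(\mathcal F)\cdot f\otimes g\otimes h\big),$$

$$\ell(f(gh))=\ell^{\otimes3}\big(\mathcal F_{23}\,(\mathrm{id}\otimes\Delta)(\mathcal F)\cdot f\otimes g\otimes h\big).$$

Injectivity for $k=3$ now gives the cocycle identity. Counitality follows on putting $f=1$ or $g=1$. Since $\ell(fg-gf)\equiv\hbar\{f,g\}(0)$ modulo $\hbar^2$, we have

$$\mathcal F_1-\mathcal F_1^{21}\equiv(\operatorname{pr}\otimes\operatorname{pr})\mathbf r=-t\pmod\hbar.$$

Finally, any other ordering is $\ell\circ G$ with $G\in1+\hbar\widehat H$. Its twist is $(G\otimes G)^{-1}\mathcal F\Delta(G)$. $\square$

Equation (9) is solved as follows. For a multi-index $K$, let $y^K$ and $b^K$ denote symmetrized monomials. Lift $\operatorname{pr}(b^K/K!)$ to $X_K^0\in H$, and define a matrix $M$ by $\ell(X_K^0y^L)=\delta_{KL}-\hbar M_{KL}$. Then

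$$\mathcal F=\sum_{K,L}\ell(y^Ky^L)\,X_K\otimes X_L,\qquad X_K=\sum_{n\ge0}\hbar^n\sum_L(M^n)_{KL}X_L^0.\tag{10}$$

Each order in $\hbar$ is a finite computation with (4) and (8).

Solutions that are not reduced are reached by lifting gauge transformations. Every gauge transformation is a constant automorphism times a product of maps $\exp\operatorname{ad}(e_\beta u^k)$, with $e_\beta$ a root vector. Indeed, a polynomial map from $\mathbb C$ to the adjoint group lifts to the simply connected group, whose $\mathbb C[u]$-points are generated by root subgroups [St, §8].

Constant automorphisms act on the Hopf algebra $Y$. For $e_\beta u^k$, choose a lift $X\in Y$ of weight $\beta$ and put

$$\mathcal F^X=(e^X\otimes e^X)\,\mathcal F\,\Delta(e^{-X}).\tag{11}$$

To interpret this, write $A=X\otimes1+1\otimes X$ and $\Delta X=A+\hbar Z$. The operator $\operatorname{ad}A$ is locally nilpotent modulo each power of $\hbar$. The series $G(s)=e^{sA}e^{-s\Delta X}$ satisfies $G'=-\hbar(e^{s\operatorname{ad}A}Z)G$. Hence the twist $\mathcal F^{sX}=(e^{s\operatorname{ad}A}\mathcal F)G(s)$ is polynomial in $s$ in each order of $\hbar$, and we may set $s=1$.

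Modulo $\hbar$ we have $Z-Z^{21}=[A,\Omega/(u-v)]$. So (11) replaces $t$ by

$$e^{\operatorname{ad}A}t+\int_0^1e^{s\operatorname{ad}A}\Big[A,\frac\Omega{u-v}\Big]ds=e^{\operatorname{ad}A}r-\frac\Omega{u-v}.$$

Thus (10) and (11) quantize every solution (1).

**Example.** Suppose that $\operatorname{ad}\varpi$ has eigenvalues $0,\pm1$. Then $\mathfrak d=\mathfrak d_0\oplus\mathfrak d_1$, and $\mathfrak d_0\cong\mathfrak g$ contains the parabolic subalgebra $\mathfrak q=\mathfrak g^0\oplus u\mathfrak g^1$. Choose $\lambda\in\mathfrak d_1$ with $\langle\lambda,[\cdot,\cdot]\rangle$ nondegenerate on $\mathfrak q$, if one exists. Take $W=\{x+[x,\lambda]:x\in\mathfrak d_0\}$ and $\mathfrak m=\mathfrak d_1$.

In the coordinates $\hat x=\langle y+\lambda,x\rangle$, formula (6) becomes

$$v_x\hat x'=\widehat{[x,x']},\qquad v_\xi\hat x=\langle\xi,x\rangle\qquad(x,x'\in\mathfrak d_0,\ \xi\in\mathfrak d_1).$$

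The relations (4) say that $[\hat x,\hat x']=\hbar\widehat{[x,x']}$ on $\mathfrak q$, and that $\hat x$ is central for $x\in u^{-1}\mathfrak g^{-1}$. So $\mathcal G$ is a completed enveloping algebra.

Now let $\mathfrak g=sl_2$ with basis $e,h,f_0$ and the trace form. Take $\varpi=-h/2$ and $\lambda=cu^{-2}e$, so that $t=(h\otimes vf_0-uf_0\otimes h)/2c$. Let $\phi,\chi,\zeta$ be the coordinates attached to $uf_0,h,u^{-1}e$. Choose $\ell$ to vanish on $\chi\mathcal G+\zeta\mathcal G$, with $\ell(\phi^j)=c^j$. Put

$$f_1=J(f_0)-\tfrac\hbar2f_0h,\qquad A_s=c+\hbar f_1+s\hbar^2f_0.$$

Then $\Delta f_1=f_1\otimes1+1\otimes f_1-\hbar h\otimes f_0$ and $[f_1,f_0]=\hbar f_0^2$. The latter gives $A_sA_{s'}=A_{s'-1}A_{s+1}$.

The element $f_1+\hbar f_0$ sends $\zeta$ to $-\chi$. On the subalgebra generated by $\phi$ and $\chi$, which $f_0$ kills, it acts as $\hbar^{-1}\operatorname{ad}\phi$. It follows that $\ell(\phi g)=\ell(A_1g)$ and $A_1(\phi^{j-1}g)=\phi^{j-1}A_{2j-1}g$. Therefore

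$$\ell(\phi^jg)=\ell(A_1A_3\cdots A_{2j-1}g)=\ell(A_j^{\,j}g).$$

Since $h\phi^j=-2j\phi^j$ and $h$ preserves $\chi\mathcal G+\zeta\mathcal G$, equation (9) gives

$$\mathcal F=\Big(1+\frac\hbar c\big(1\otimes f_1-\tfrac\hbar2h\otimes f_0\big)\Big)^{-\frac{h\otimes1}2}.$$

This is the Yangian twist of [KST], with $\eta=-\hbar$ and $\xi=-\hbar/2c$.

## 4. Twisting cocycles for numerical $\hbar$

Suppose first that $t$ is homogeneous with $\deg_\gamma t=1$ for some $\gamma\in\mathfrak h$, as in the $sl_2$ example. Then $W$, $\pi$ and the symmetric ordering are homogeneous, so (10) has $\deg_\gamma=0$. A term $\hbar^nX$ with $X$ of loop degree $l$ has $\gamma$-weight $n+l$. Only finitely many $n$ can therefore contribute in a finite-dimensional module. The general case requires an exponential factor and another ordering.

**Theorem 2.** *Every solution (1) is gauge equivalent to a reduced solution with $t=t_{\rm s}+t_{\rm n}$, $t_{\rm s}\in\Lambda^2\mathfrak h$, which is quantized by a twist*

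$$\mathcal F=e^{-\hbar t_{\rm s}/2}\Big(1+\sum_{k\ge1}\mathcal F_{(k)}\Big).\tag{12}$$

*Here each $\mathcal F_{(k)}\in H\otimes_{\mathbb C[\hbar]}H$ is polynomial in $\hbar$ and has weight $k$ for a fixed $\gamma\in\mathfrak h$. The second factor is the twist of Theorem 1 for $t_{\rm n}$ and a suitable ordering.*

*Proof.* **Step 1: separating the Cartan part.** Start from a reduced solution. The $\varpi$-weights of $\mathfrak a$ are nonnegative. So the component $t_0\in\Lambda^2\mathfrak g^0$ of weight zero solves the constant classical YB equation. Its legs span a subalgebra $\mathfrak s$ with a nondegenerate 2-cocycle.

If $\mathfrak s$ lies in a proper parabolic subalgebra of $\mathfrak g^0$, conjugate so that this parabolic is the nonnegative part for some rational $\gamma_1\in\mathfrak h$. The component of $t_0$ of $\gamma_1$-weight zero is a solution in a smaller Levi subalgebra. Repeat the argument there.

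Eventually $\mathfrak s$ lies in no proper parabolic of the current Levi subalgebra. By [BT], it is then the sum of a semisimple subalgebra and a central one. By Whitehead's lemmas, a 2-cocycle on such a sum is degenerate unless the semisimple part is zero. So $\mathfrak s\subset\mathfrak h$.

Let $\gamma$ be an integral combination of $\varpi,\gamma_1,\dots$ with rapidly decreasing positive coefficients. Then $t=t_{\rm s}+t_+$, where $t_{\rm s}\in\Lambda^2\mathfrak h$ and $t_+$ has positive integral $\gamma$-weights.

**Step 2: making the two parts commute.** The function $\Omega/(u-v)+t_{\rm s}$ is itself a solution. Its cobracket extends to a differential $D$ on $\Lambda\mathfrak a$. The YB equation for $r$ reads $Dt_+=Q(t_+)$, where $Q$ is quadratic, $\mathfrak h$-equivariant and independent of $t_{\rm s}$. On the subspace of weight $\mu\in\mathfrak h^*$,

$$D=h_\mu\wedge(\cdot)+\delta,\qquad h_\mu=(\mu\otimes1)t_{\rm s}.$$

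The first summand preserves the loop degree and the second lowers it. If $h_\mu\ne0$, the first summand is exact, and hence so is $D$.

Among the weight components of $t_+$ with $h_\mu\ne0$, take one, $t_\mu$, with $\mu(\gamma)$ least. The weight $\mu$ is not a sum of two weights of $t_+$, since both would have smaller value on $\gamma$ and hence be annihilated by the linear map $\nu\mapsto h_\nu$. So $Dt_\mu=0$, and $t_\mu=Da$ for some $a\in\mathfrak a$ of weight $\mu$. The gauge transformation $e^{-\operatorname{ad}a}$ keeps the solution reduced and removes $t_\mu$. Apart from this it changes only components of larger $\gamma$-weight.

After finitely many steps, $t=t_{\rm s}+t_{\rm n}$, where $t_{\rm n}$ is invariant under the span $\mathfrak h_{\rm s}$ of the legs of $t_{\rm s}$. Then $Dt_{\rm n}=\delta t_{\rm n}$, so $\Omega/(u-v)+t_{\rm n}$ is a reduced solution. Multiply $\gamma$ by $3$. As $t_{\rm n}$ has loop degree at most $2$, all its terms now have $\deg_\gamma\ge1$. From here on, $W$ and $\mathcal G$ refer to $t_{\rm n}$.

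**Step 3: a product given by a formula independent of $W$.** By [D3] there is an even associator with rational coefficients. It gives an invariant element

$$\Phi=\Phi(\hbar\omega_{12},\hbar\omega_{23})=1+\tfrac{\hbar^2}{24}[\omega_{12},\omega_{23}]+\dots,$$

even in $\hbar$, which satisfies the pentagon identity and $\Phi^{321}=\Phi^{-1}$. We construct $\mathcal K=1+\frac\hbar2\mathbf r'+\dots\in U(\mathfrak d)^{\otimes2}[[\hbar]]$ with

$$\mathcal K_{23}^{-1}\mathcal K_{1,23}^{-1}\,\Phi\,\mathcal K_{12,3}\mathcal K_{12}=1,\qquad\mathcal K^{21}(-\hbar)=\mathcal K(\hbar).\tag{13}$$

The first equation is that of [EK]. We also require $\mathcal K$ to be counital, $\mathfrak h$-invariant and of degree $0$.

Suppose that the left side of the first equation is $1+\hbar^nc+\cdots$. By the pentagon identity, $c$ is a cobar cocycle. It has degree $n$ and satisfies $c^{321}=-(-1)^nc$. So $\operatorname{Alt}c=0$ for odd $n$. For $n=2$ this holds because $\mathrm{CYB}(\mathbf r')=\frac14[\omega_{12},\omega_{23}]$. For $n\ge4$ it holds because $\Lambda^3\mathfrak d$ has degrees at most $3$. We correct $\mathcal K$ using (2) and average, as in Proposition 1.

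Since $\mathsf m\,\omega=0$, we have $\mathsf m\,\Phi=\mathsf m$ on $\mathcal O^{\otimes3}$. So $f*g=\mathsf m\,\mathcal K(f\otimes g)$ is associative, and it is admissible. By Proposition 1 it is a model of $\mathcal G$. Let $\ell$ be evaluation at $y=0$ in this model.

**Step 4: the action of $H$ in this model.** The coproduct $\Delta_{\mathcal K}=\mathcal K^{-1}\Delta\mathcal K$ on $U(\mathfrak d)[[\hbar]]$ is coassociative. For each generator $X$ of $H$, with image $\bar X\in\mathfrak a$, we seek

$$\iota(X)=\bar X+\hbar^2X_2+\hbar^4X_4+\cdots,\qquad\Delta_{\mathcal K}\iota(X)=(\iota\otimes\iota)\Delta X,$$

of the same weight and degree as $X$. We treat $\mathfrak p$ first and then $J(\mathfrak g^1)$.

By coassociativity, the lowest error term $\hbar^nE$ is a cobar 2-cocycle. It has degree $\ge n$, and $E^{21}=(-1)^nE$. For even $n$ it is a coboundary by (2), which determines a choice of $X_n$. For odd $n$ it lies in $\Lambda^2\mathfrak d$. It then vanishes for $n\ge3$ by degree, and for $n=1$ by the formula for $\delta$.

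The operators $\iota(X)$ obey the Leibniz rules of $H$ for the product $*$. By (3), they agree with (8) on the $y_i$. So they give the action of Theorem 1. Extend $\iota$ to $\widehat H$ through ordered monomials. Equation (9) for the twist $\mathcal F_{\rm n}$ of $t_{\rm n}$ becomes

$$(\operatorname{pr}\circ\iota)^{\otimes2}\mathcal F_{\rm n}=\operatorname{pr}^{\otimes2}\mathcal K.\tag{14}$$

**Step 5: the degree estimate.** One computes $\operatorname{pr}$ by moving each $a^\alpha$ to the left and replacing it by $-t_{\rm n}^\alpha$. All terms of $t_{\rm n}^\alpha$ have $\deg_\gamma\ge1-\deg_\gamma a_\alpha=\deg_\gamma a^\alpha$. Hence $\operatorname{pr}$ does not lower $\deg_\gamma$. It also commutes with $\operatorname{ad}\mathfrak h_{\rm s}$.

Both $\iota$ and $\mathcal K$ are homogeneous for $\deg_\gamma$ and compatible with $\mathfrak h$. In bases of ordered monomials, $\operatorname{pr}\circ\iota$ is the identity modulo $\hbar$. Its inverse, a geometric series, therefore does not lower $\deg_\gamma$ either. By (14), $\mathcal F_{\rm n}$ is $\mathfrak h_{\rm s}$-invariant and all its terms have $\deg_\gamma\ge0$.

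Thus a term $\hbar^nX$ of $\gamma$-weight $k$ has $n\le k$. This gives the second factor of (12). By invariance, $\mathfrak h_{\rm s}$ stays primitive for the coproduct twisted by $\mathcal F_{\rm n}$. So $e^{-\hbar t_{\rm s}/2}$ is a twist of that coproduct, and the product (12) satisfies (5). $\square$

## 5. Twisted $R$-matrices and deformed Hamiltonians

Give $\hbar$ any complex value. In a tensor product of finite-dimensional modules, only finitely many $\mathcal F_{(k)}$ act nontrivially, and the second factor of (12) is unipotent. Its cocycle identity holds weight by weight as a polynomial identity in $\hbar$, so it survives the specialization. The elements $X$ in (11) act nilpotently. Hence every solution (1), reduced or not, has a twist that is defined and invertible on all such modules.

Let $V$ be an irreducible finite-dimensional module of the Yangian at $\hbar=1$. Define $V(u)$ by $J(z)\mapsto\hbar J(z)_V+uz_V$. On $V(u)\otimes V(v)$ the twist becomes a matrix $F(u,v)$. Both $F$ and $F^{-1}$ are polynomial in $u,v$ and entire in $\hbar$. They are polynomial in $\hbar$ if $t_{\rm s}=0$.

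By Drinfeld's theorem ([D2], with proofs in [GTW]), there is a solution $R=1+\hbar\Omega/(u-v)+\cdots$ of the quantum YB equation, rational in $(u-v)/\hbar$, such that $\check R=PR$ intertwines $V(u)\otimes V(v)$ with $V(v)\otimes V(u)$. Here $P$ is the flip. Put

$$R^F(u,v)=P\,F(v,u)\,P\;R(u-v)\;F(u,v)^{-1}.\tag{15}$$

**Corollary.** *For every rational solution $r$, every such $V$ and every complex $\hbar$, the matrix (15) is rational in $u,v$ and solves the quantum YB equation. As $\hbar\to0$, it equals $1+\hbar r(u,v)+O(\hbar^2)$.*

*Proof.* Let $F^{(3)}$ be the image of either side of the cocycle identity. One expression for $F^{(3)}$ shows that it carries $\check R_{12}$ to $\check R^F_{12}$, with spectral parameters permuted accordingly. The other shows the same for $\check R_{23}$. So the braid relation is preserved. The classical limit follows from (5). $\square$

Suppose now that $\hbar\ne0$ and that $R$ can be normalized so that $\check R(x)=1+x\mathcal H+\cdots$. This holds, for instance, for the vector representation of $sl_n$. Then $R^F(v,v)=P$. The commuting transfer matrices of the periodic chain give the Hamiltonian

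$$\sum_k\mathcal H^F_{k,k+1},\qquad\mathcal H^F=\Big(F\mathcal HF^{-1}+(\partial_2F-\partial_1F)F^{-1}\Big)\Big|_{(v,v)},\tag{16}$$

where $\partial_1,\partial_2$ differentiate the two arguments of $F$.

For the twist (12), the matrix $R^F$ differs from the one twisted by $e^{-\hbar t_{\rm s}/2}$ alone by terms that raise the $\gamma$-weight. The same is then true of the transfer matrices and of (16). Their eigenvalues therefore depend only on $t_{\rm s}$. If $t_{\rm s}=0$, they are those of the undeformed chain.

## 6. Discussions

**1.** Theorem 1 gives for rational solutions what [ESS] gives for the Belavin–Drinfeld list: an associator-free twist for each member. Formula (10) includes the quantization of all constant skew $r$-matrices. For general $\mathfrak g$ it is a reordering formula, and we have not written it as a finite product of power functions.

**2.** We proved termination for the symmetric ordering only when $\deg_\gamma t=1$ for some $\gamma$. For other solutions the ordering in Theorem 2 depends on an associator, although the algebra $\mathcal G$ and the equivalence class of $\mathcal F_{\rm n}$ do not. We do not know whether the symmetric ordering always suffices.

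**3.** The authors of [KST] asked whether classical gauge equivalences survive quantization. For rational solutions, (11) shows that they do. We have not generalized their two-parameter twist of $U_q(\widehat{sl}_2)$. In the trigonometric case the invariant form has degree zero, and the height argument of Section 2 does not apply.
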